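\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}

\title{Growth of stability data in wall-crossing formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which upper bounds on stability data survive wall-crossing. For the Lie algebra of vector fields on a torus we prove that a bound $e^{w(\gamma)+O(|\gamma|)}$ defines an open and closed subset whenever $w$ is superadditive on the walls. The case $w=0$ is the theorem of Kontsevich and Soibelman on analytic stability data. We prove converse statements, classify the open and closed growth classes, and give a version for arbitrary normed graded Lie algebras. It follows that the type of growth is a continuous function of the stability data, with plurisubharmonic logarithm.
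\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bounds on stability data and wall-crossing}

Let $\g=\oplus_{\gamma\in\Gamma}\g_\gamma$ be a Lie algebra graded by a lattice $\Gamma\simeq\Z^n$. A point of the space $Stab(\g)$ of [KoSo1] is a central charge $Z:\Gamma\to\C$ together with elements $a(\gamma)\in\g_\gamma$, which in geometric examples are Donaldson-Thomas invariants. A path in $Stab(\g)$ usually meets infinitely many walls, and on each of them infinitely many $a(\gamma)$ can jump. So it is not clear a priori that anything is preserved about their size as $|\gamma|\to\infty$.

For the Lie algebra $Vect_\Gamma$ of vector fields on the torus $Hom(\Gamma,\C^\ast)$, the main theorem of [KoSo2] states that {\it analytic} stability data form an open and closed subset. This is a statement about exponential growth. It gives no bounds on the other components, for instance on those of compact Calabi-Yau $3$-folds, where the expected growth is $e^{c|\gamma|^2}$ (see [KoSo2], Section 3.9).

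In this paper we treat all rates of growth. Write the automorphism attached to a ray $l$ as
$$x^\mu\mapsto x^\mu\exp\Big(\sum_{Z(\gamma)\in l}\langle b(\gamma),\mu\rangle x^\gamma\Big).$$
Let $U$ be an open set of central charges. Let $w:\Gamma-\{0\}\to[-\infty,\infty)$ be any function such that $w(\alpha+\beta)\ge w(\alpha)+w(\beta)$ whenever the wall of the pair $\alpha,\beta$ meets $U$. Our main result (Theorem \ref{main}) is that {\it the condition
$$\log\|b(\gamma)\|\le w(\gamma)+O(|\gamma|)$$
is open and closed among stability data with central charge in $U$}. For $w=0$ this condition is analyticity. In general the function $w$ is preserved exactly, with no loss of constants, and the error term does not depend on $w$. The theorem has the following complements and consequences.

1) One can take $w=\omega(\sqrt Q)$, where $\omega$ is any superadditive function on $[0,\infty)$ and $Q$ is a quadratic form as in the Support Property. Thus a bound such as $e^{Q(\gamma)+O(|\gamma|)}$ propagates as long as $Q$ stays negative on $Ker\,Z$ (Corollary \ref{quadratic}).

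2) The theorem holds for the elements $a(\gamma)$ of any graded Lie algebra with finite-dimensional normed components, with an error term determined by the size of the bracket. This covers the Poisson torus and the quantum torus.

3) Stability data have a {\it type} with respect to each $\omega$, as entire functions do. On a connected component the type is identically $0$, or identically $\infty$, or its logarithm is locally Lipschitz and plurisubharmonic. Wall-crossing affects it only in the second order (Theorem \ref{type}).

4) Superadditivity is necessary for the uniform version of the theorem. For $w$ homogeneous of degree greater than $1$ it is necessary for the open and closed property itself (Theorem \ref{converse}).

5) We find all non-decreasing functions $\psi\ge1$ for which the class of data satisfying $\log\|b(\gamma)\|\le K\psi(K|\gamma|)$ for some $K$ is open and closed. We do the same for $a(\gamma)$ (Theorem \ref{classes}). For $b(\gamma)$ the smallest such class is the analytic one. For $a(\gamma)$ it is the class of factorial growth, $\psi(r)\sim r\log r$.

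The proof in [KoSo2] uses families of rational curves and the theorem of Douady, so it needs convergent series. We use instead an explicit wall-crossing formula, which is a sum over rooted trees with coefficients $0,\pm1$. Several of its ingredients are known. For trees which are chains the coefficients are those of Joyce [Jo], see also [Re], [Moz]. Sums over labelled trees appear in [JoSo]. Rooted trees arise from an iteration in [GaMoNe], Appendix C, and such sums are estimated in [BarbSt] under an exponential bound. Our recursion is the usual one for a Birkhoff factorization (cf. [CoKr]). The merging argument in Lemma \ref{merging} is modelled on the split flows of [De]. Finally, the preservation of the inequality $Q(\gamma)\ge0$ on the {\it support} is known for Bridgeland stability conditions (see [BaMaSt], Appendix A and [Ba]). Corollary \ref{quadratic} is a quantitative counterpart of that result and uses the same linear algebra.

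\subsection{Contents of the paper}

Section \ref{setup} contains the definitions. In Section \ref{trees} we prove the tree formula and deduce the key estimate, Proposition \ref{segment}. In Section \ref{open closed} we prove the main theorem and compare it with [KoSo2]. We also show there that the set of directions in which analyticity fails varies continuously. Section \ref{type section} is devoted to the type, and Section \ref{converse section} to the converse statements. A few remarks are collected in Section \ref{final}.

\section{Stability data and their size}\label{setup}

\subsection{Reminder on stability data}

We follow [KoSo1], Section 2. Fix a Euclidean norm on $\Gamma_\R=\Gamma\otimes\R$ such that $|\gamma|\ge1$ on $\Gamma-\{0\}$. The space $Hom(\Gamma,\C)$ carries the operator norm. Vectors of $\Gamma$ are called {\it $Z$-aligned} if $Z$ maps them to the same open ray.

Stability data $\sigma=(Z,(a(\gamma))_{\gamma\ne0})$ are required to have a {\it support constant}, i.e. a number $c>0$ such that $|Z(\gamma)|\ge c|\gamma|$ whenever $a(\gamma)\neq0$. This is a reformulation of the Support Property. The inequality is inherited by sums of $Z$-aligned vectors. For a ray $l$ put $A_l=\exp(\sum_{Z(\gamma)\in l}a(\gamma))$. For a strict sector $V$ let $A_V$ be the clockwise product of the $A_l$ with $l\subset V$.

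A family $\sigma_t$ is continuous at $t_0$ if the following conditions hold:

a) $Z_t$ is continuous at $t_0$;

b) the $\sigma_t$ have a common support constant near $t_0$;

c) if $V$ is a closed strict sector whose boundary contains no $Z_{t_0}(\gamma)$ with $a_{t_0}(\gamma)\ne0$, then each graded component of $\log A_V^{\sigma_t}$ is constant near $t_0$.

In the resulting topology the map $Stab(\g)\to Hom(\Gamma,\C)$ is a local homeomorphism ([KoSo1], Section 2.3). We use it to define holomorphic coordinates. The preimage of a set $U$ is denoted by $Stab_U(\g)$.

\subsection{Cones and factors}

By a cone we mean a closed strict convex cone $C\subset\Gamma_\R$. Let $G_C$ be the group with the Lie algebra $\prod_{\gamma\in C\cap\Gamma-\{0\}}\g_\gamma$. We call $Z$ {\it adapted} to $C$ if $C\cap Ker\,Z=\{0\}$. Then $Z(C)$ is a strict sector, so the phase $\phi=Arg\,Z$ has a continuous branch on $C-\{0\}$. Every $g\in G_C$ is uniquely a product $\prod_\theta g_\theta$, in the order of decreasing $\theta$, where $\log g_\theta$ involves only degrees of phase $\theta$. We call the $g_\theta$ the {\it $Z$-factors} of $g$.

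The $Z$-factors define stability data $\sigma(g,Z)$, which depend continuously on the adapted central charge $Z$. Indeed, in a bounded range of degrees there are finitely many factors, and a small change of $Z$ only splits each of them into factors with nearby phases.

We will use the condition c) in the form of the usual wall-crossing formula:

\medskip
(WCF) {\it Let $\sigma_t$ be a continuous family and let $Z_{t_0}(\beta)$ lie on an open ray $l$. For $t$ close to $t_0$ the element $a_t(\beta)$ is the degree $\beta$ element of the stability data $\sigma(A_l^{\sigma_{t_0}},Z_t)$.}
\medskip

To obtain it, apply c) to a thin sector $V$ around $l$. By b) only finitely many degrees are involved. In these degrees $A_V^{\sigma_t}=A_V^{\sigma_{t_0}}=A_l^{\sigma_{t_0}}$, provided $V$ is thin enough and $t$ is close to $t_0$.

\subsection{Two ways to measure stability data}

Let $\g=Vect_\Gamma$, over $\C$. Its component $\g_\gamma$ consists of the derivations $x^\mu\mapsto\langle v,\mu\rangle x^{\mu+\gamma}$ with $v\in Hom(\Gamma,\C)$. Such a derivation is given the norm $\|v\|$. An element $g\in G_C$ acts by
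$$g(x^\mu)=x^\mu\exp\langle u_g,\mu\rangle,\qquad u_g=\sum_{\gamma\in C\cap\Gamma-\{0\}}b_g(\gamma)x^\gamma,$$
where the coefficients $b_g(\gamma)\in Hom(\Gamma,\C)$ can be arbitrary. If we let $g$ act on the monomials of such series, then
\begin{equation}\label{cocycle}
u_{gh}=u_g+g(u_h).
\end{equation}
For stability data put $b(\gamma)=b_{A_l}(\gamma)$, where $l$ is the ray through $Z(\gamma)$. If $Z(\gamma)=0$ put $b(\gamma)=0$.

\begin{defn}
A gauge is a function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(r+r')\ge\omega(r)+\omega(r')$.
\end{defn}

Gauges are non-decreasing. Any function $rL(r)$ with non-decreasing $L\ge0$ is a gauge. We will treat two cases in parallel. In each of them we define the {\it size} $s_\sigma:\Gamma-\{0\}\to[-\infty,\infty)$ and an {\it error gauge} $\kappa$.

\medskip
{\bf Case (V).} Here $\g=Vect_\Gamma$, $s_\sigma(\gamma)=\log\|b(\gamma)\|$ and $\kappa(r)=r$.

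\medskip
{\bf Case (L).} Here $\g$ is a complex graded Lie algebra with normed components and $s_\sigma(\gamma)=\log\|a(\gamma)\|$. We take for $\kappa$ any gauge such that $\kappa(r)\ge r$ and
$$\|[y_1,[y_2,\dots,y_k]\dots]\|\le e^{\kappa(|\gamma_1|+\dots+|\gamma_k|)}\prod_i\|y_i\|,\qquad y_i\in\g_{\gamma_i},\ \gamma_i\ne0.$$

\begin{exa}\label{examples}{\rm
a) If the components are finite-dimensional then $\kappa$ exists, because only finitely many sequences of non-zero degrees satisfy $\sum|\gamma_i|\le r$.

b) Suppose that the norm of the bracket $\g_\alpha\times\g_\beta\to\g_{\alpha+\beta}$ is bounded by a polynomial in $|\alpha|+|\beta|$. Since $k\le\sum|\gamma_i|$, we can take $\kappa(r)=const\cdot r\log(e+r)$. This applies to $Vect_\Gamma$, and to the Poisson torus of numerical Donaldson-Thomas theory.

c) Consider the quantum torus $[e_\alpha,e_\beta]=(q^{\chi(\alpha,\beta)}-q^{-\chi(\alpha,\beta)})e_{\alpha+\beta}$, where $\chi$ is an integer skew-symmetric form and $\|e_\alpha\|=1$. We can take $\kappa(r)=r$ if $|q|=1$, and $\kappa(r)=const\cdot(r+r^2)$ for any $q\in\C^\ast$.}
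\end{exa}

\begin{defn}
Let $w:\Gamma-\{0\}\to[-\infty,\infty)$ be a function.

1) Stability data $\sigma$ are $w$-bounded if there is $K\ge0$ such that $s_\sigma(\gamma)\le w(\gamma)+\kappa(K|\gamma|)$ for all $\gamma$.

2) The function $w$ is superadditive over a set $U\subset Hom(\Gamma,\C)$ if $w(\alpha+\beta)\ge w(\alpha)+w(\beta)$ for all linearly independent $\alpha,\beta$ which are $Z$-aligned for some $Z\in U$.
\end{defn}

\section{Wall-crossing as a sum over rooted trees}\label{trees}

\subsection{The tree formula}

Let $Z,Z'$ be adapted to a cone $C$, with phases $\phi,\phi'$, and let $g\in G_C$. The symbols $a,b,s$ refer to $\sigma(g,Z)$, and $a',b',s'$ refer to $\sigma(g,Z')$. No genericity is assumed. A {\it decomposition} of $\gamma$ is a sequence $\gamma_1,\dots,\gamma_k\in C\cap\Gamma-\{0\}$ with sum $\gamma$.

Let $T$ be a rooted tree on the vertex set $\{1,\dots,k\}$, with root $o$. Denote by $p(i)$ the parent of a vertex $i\ne o$. Given a decomposition, let $\delta_i$ be the sum of the $\gamma_j$ over $i$ and all its descendants. Put
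$$\varepsilon_T(\gamma_1,\dots,\gamma_k)=\prod_{i\ne o}\Big([\phi(\gamma_i)>\phi(\gamma_{p(i)})]-[\phi'(\delta_i)>\phi'(\gamma)]\Big)\in\{0,\pm1\}.$$
Here a square bracket equals $1$ if the inequality in it holds, and $0$ otherwise.

\begin{prp}\label{tree formula}
For $\g=Vect_\Gamma$ we have
$$b'(\gamma)=\sum_{k\ge1}\frac1{k!}\sum_{\gamma_1+\dots+\gamma_k=\gamma}\ \sum_T\varepsilon_T(\gamma_1,\dots,\gamma_k)\,b(\gamma_o)\prod_{i\ne o}\langle b(\gamma_i),\gamma_{p(i)}\rangle .$$
\end{prp}

{\it Proof.} Let $\theta'=\phi'(\gamma)$, and let $P$ be the projection onto the monomials $x^\delta$ with $\phi'(\delta)>\theta'$. Let $h^{-1}$ be the product of the $Z'$-factors of $g$ of phase greater than $\theta'$. Then $hg$ is the product of the remaining $Z'$-factors. Hence
$$Pu_h=u_h,\qquad Pu_{hg}=0.$$
By (\ref{cocycle}), the terms of $u_{hg}$ of $Z'$-phase $\theta'$ are exactly those of its first factor. In particular the coefficient of $x^\gamma$ in $u_{hg}$ is $b'(\gamma)$.

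Let $g_{>\theta}$ be the product of the $Z$-factors of phase greater than $\theta$, and put $y_\alpha=hg_{>\phi(\alpha)}(b(\alpha)x^\alpha)$. Applying (\ref{cocycle}) repeatedly we get
$$u_{hg_{>\theta}}=u_h+\sum_{\phi(\beta)>\theta}y_\beta,\qquad u_{hg}=u_h+\sum_\beta y_\beta .$$
All sums are finite in each degree. The second equality shows that $u_h=-P\sum_\beta y_\beta$, and that $b'(\gamma)$ is the coefficient of $x^\gamma$ in $\sum_\beta y_\beta$. The first one now gives
$$y_\alpha=b(\alpha)x^\alpha\exp\Big\langle\sum_\beta\big([\phi(\beta)>\phi(\alpha)]-P\big)y_\beta,\ \alpha\Big\rangle .$$
Expand the exponential and iterate. This expresses $y_\alpha$ as a sum over rooted trees with vertices decorated by degrees, the root by $\alpha$. As usual, a labelled tree with $k$ vertices has the weight $1/k!$. The subtree growing from a vertex $i$ contributes a multiple of $x^{\delta_i}$, on which $P$ acts by the scalar $[\phi'(\delta_i)>\theta']$. This is the required formula. $\blacksquare$

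\subsection{Allowed decompositions}

For a given $\gamma$ put $\lambda(x)=Im(Z'(x)/Z'(\gamma))$. On $C-\{0\}$ this linear form has the same sign as $\phi'(x)-\phi'(\gamma)$.

\begin{defn}
A decomposition of $\gamma$ is allowed for $(Z,Z')$ if

i) $\sum_{\phi(\gamma_i)\ge\theta}\lambda(\gamma_i)\le0$ for every $\theta$;

ii) either $k=1$, or the $\gamma_i$ are not all proportional.
\end{defn}

\begin{lmm}\label{allowed}
If $\varepsilon_T(\gamma_1,\dots,\gamma_k)\ne0$ then the decomposition is allowed.
\end{lmm}

{\it Proof.} Put $f_i=[\phi(\gamma_i)\ge\theta]$. Since $\lambda(\gamma)=0$, summation by parts on the tree gives
$$\sum_if_i\lambda(\gamma_i)=\sum_{i\ne o}(f_i-f_{p(i)})\lambda(\delta_i).$$
The $i$-th factor of $\varepsilon_T$ is non-zero. So either $\phi(\gamma_i)>\phi(\gamma_{p(i)})$ and $\lambda(\delta_i)\le0$, or $\phi(\gamma_i)\le\phi(\gamma_{p(i)})$ and $\lambda(\delta_i)>0$. In both cases the $i$-th term on the right is non-positive. This proves i). If the $\gamma_i$ are all proportional, then every factor of $\varepsilon_T$ vanishes, so $k=1$. $\blacksquare$

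\begin{lmm}\label{merging}
Let $\gamma_1,\dots,\gamma_k$ be a decomposition of $\gamma$ allowed for $(Z,Z')$.

a) If $|\phi-\phi'|\le\eta$ on $C-\{0\}$, then $|\phi(\gamma_i)-\phi'(\gamma)|\le\eta$ for all $i$.

b) Let $Z_t$, $t\in[0,1]$, be a path of adapted central charges from $Z$ to $Z'$. If $w$ is superadditive over this path, then $\sum_iw(\gamma_i)\le w(\gamma)$.
\end{lmm}

{\it Proof.} Group the $\gamma_i$ into blocks of equal $Z$-phase, and order the blocks by decreasing phase. By i) the sum of the first block has $\lambda\le0$, and the sum of the last block has $\lambda\ge0$. This implies a).

For b) we first observe the following.

\medskip
(M) {\it If $\alpha_1,\dots,\alpha_m$ are $Z_t$-aligned and not all proportional, then $\sum w(\alpha_j)\le w(\sum\alpha_j)$.}
\medskip

For $m=2$ this is the hypothesis. For $m\ge3$ it suffices, by induction, to replace an independent pair by its sum in such a way that the new vectors are not all proportional. Let $\alpha_1,\alpha_2$ be independent. If this pair does not work, then $\alpha_3$ is a positive multiple of $\alpha_1+\alpha_2$, and the pair $\alpha_1,\alpha_3$ works.

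Call a block $B$ {\it good} if its terms are all proportional or if $\sum_{i\in B}w(\gamma_i)\le w(\sum_{i\in B}\gamma_i)$. The initial blocks are good by (M). Now let $t$ increase from $0$ to $1$, and follow the $Z_t$-phases of the sums of the blocks. Whenever some of these phases coincide, merge the corresponding blocks. Only consecutive blocks are merged, and after each merger the phases are again strictly decreasing.

A merged block is good. Indeed, keep the terms of each constituent whose terms are proportional, and replace every other constituent by its sum. This does not decrease the sum of the values of $w$. The resulting vectors are $Z_t$-aligned. They are not all proportional, since the constituents had different phases earlier. So (M) applies.

At $t=1$ the first block has the form $\{i\,|\,\phi(\gamma_i)\ge\theta\}$. If there were other blocks, its sum would have $Z'$-phase greater than $\phi'(\gamma)$, contrary to i). Hence there is a single block, and it is good. Together with ii) this proves b). $\blacksquare$

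\subsection{Estimate in a cone}

Let $R_C$ be a constant such that $\sum|\gamma_i|\le R_C|\sum\gamma_i|$ for all vectors $\gamma_i\in C$.

\begin{prp}\label{cone}
In both cases (V) and (L) there is $K$, depending only on $R_C$ and on the normed lattice $\Gamma$, with the following property. Every $\gamma$ with $s'(\gamma)>-\infty$ has an allowed decomposition such that
$$s'(\gamma)\le\sum_is(\gamma_i)+\kappa(K|\gamma|).$$
\end{prp}

{\it Proof.} Put $N=R_C|\gamma|$. Choose $\nu>0$ such that $\sum_{\alpha\ne0}e^{-\nu|\alpha|}\le1/2$. The sum of $e^{-\nu\sum|\gamma_i|}$ over all non-empty sequences in $\Gamma-\{0\}$ is at most $1$. Hence $\gamma$ has at most $e^{\nu N}$ decompositions.

In the case (V) we use the formula of Cayley:
$$\sum_T\prod_{i\ne o}|\gamma_{p(i)}|=(|\gamma_1|+\dots+|\gamma_k|)^{k-1}\le N^{k-1}\le k!\,e^N .$$
It shows that one decomposition contributes to Proposition \ref{tree formula} a term of norm at most $e^N\prod\|b(\gamma_i)\|$. By Lemma \ref{allowed} only allowed decompositions contribute. So $K=(\nu+1)R_C$ works.

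In the case (L) regard the $a(\alpha)$ as free associative variables. Let $A(\alpha)$ be the degree $\alpha$ component of the $Z$-factor of phase $\phi(\alpha)$, and define $A'(\alpha)$ similarly. Then
$$A'(\gamma)=\sum_{k\ge1}\ \sum_{\gamma_1+\dots+\gamma_k=\gamma}\varepsilon_{T_k}(\gamma_1,\dots,\gamma_k)A(\gamma_1)\cdots A(\gamma_k),$$
where $T_k$ is the chain with $p(i)=i+1$. This is the formula of Joyce ([Jo], see also [Moz], Section 2). It also follows from the proof of Proposition \ref{tree formula}, with the cocycle $u_g=g-1$.

Express $a'$ through $A'$ by the logarithmic series, then $A'$ through $A$, and then $A$ through $a$ by the exponential series. We obtain
$$a'(\gamma)=\sum J(\gamma_1,\dots,\gamma_k)\,a(\gamma_1)\cdots a(\gamma_k).$$
Each of the $k-1$ gaps in a word is created at one of the three steps, and all coefficients have modulus at most $1$. Hence $|J|\le3^{k-1}$.

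The condition i) holds for chains by Lemma \ref{allowed}. It is preserved when we concatenate decompositions of $Z'$-aligned vectors, and when we split a term into $Z$-aligned ones. If the $\gamma_i$ are all proportional, then only the chain $T_1$ occurs, so $J$ is a coefficient of $\log\circ\exp$ and vanishes for $k\ge2$. Thus $J\ne0$ only for allowed decompositions.

Finally, $a'(\gamma)$ is a Lie element. By the Dynkin-Specht-Wever theorem we may replace each word by $1/k$ times the corresponding iterated bracket, and then specialize to $\g$. Since $k\le N$, one decomposition contributes at most $e^{2N+\kappa(N)}\prod\|a(\gamma_i)\|$. As $\kappa$ is a gauge and $\kappa(r)\ge r$, the constant $K=(\nu+3)R_C$ works. $\blacksquare$

\subsection{Estimate along a segment}

\begin{prp}\label{segment}
For all $c,R>0$ there is $K$ with the following property. Let $\sigma_t$, $t\in[0,1]$, be a continuous path with a common support constant $c$ and central charges $Z_t=Z_0+t\xi$, where $\|Z_0\|\le R$ and $\|\xi\|\le c/100$. Then every $\gamma$ with $s_{\sigma_1}(\gamma)>-\infty$ is a sum of vectors $\gamma_i\in\Gamma-\{0\}$ such that

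1) $s_{\sigma_1}(\gamma)\le\sum s_{\sigma_0}(\gamma_i)+\kappa(K|\gamma|)$ and $\sum|\gamma_i|\le K|\gamma|$;

2) $\sum w(\gamma_i)\le w(\gamma)$ for every $w$ superadditive over the segment $[Z_0,Z_1]$;

3) the angle between $Z_0(\gamma_i)$ and $Z_1(\gamma)$ is at most $\eta:=5\|\xi\|/c$.
\end{prp}

{\it Proof.} After a rotation of the plane we may assume that $Z_1(\gamma)>0$. Put
$$S=\{x\,|\ |Z_0(x)|\ge c|x|/2\},\qquad C=\{x\,|\ Re\,Z_0(x)\ge c|x|/4\}.$$
The set $S$ contains the supports of all $\sigma_t$. The set $C$ is a cone, we can take $R_C=4R/c$, and $C$ contains every $x\in S$ with $|Arg\,Z_0(x)|\le1$. For non-zero $x\in C\cup S$ we have $|Z_t(x)|\ge c|x|/5$. So all $Z_t$ are adapted to $C$, and $Arg\,Z_t(x)$ changes with speed at most $\eta\le1/20$.

Let $V_t$ be the sector $|Arg\,z|\le1-t\eta$ without its vertex, and let $g=A^{\sigma_0}_{V_0}\in G_C$. Denote by $\widetilde a_t(\beta)$ the elements of $\sigma(g,Z_t)$. We claim that
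\begin{equation}\label{local}
a_t(\beta)=\widetilde a_t(\beta)\quad\text{whenever}\quad Z_t(\beta)\in V_t .
\end{equation}
Both sides vanish unless $\beta\in C\cup S$. For such $\beta$ the condition $Z_t(\beta)\in V_t$ implies $Z_r(\beta)\in V_r$ for all $r\in[0,t]$, and hence $\beta\in C$. So we can use induction on $Re\,Z_0(\beta)$.

The difference $a_r(\beta)-\widetilde a_r(\beta)$ vanishes at $r=0$. Let $r_0\in[0,t]$. By (WCF), for $r$ near $r_0$ the jump $a_r(\beta)-a_{r_0}(\beta)$ is a Lie polynomial without linear terms in the $a_{r_0}(\beta')$, where $\beta'$ is $Z_{r_0}$-aligned with $\beta$. The jump of $\widetilde a$ is given by the same polynomial. The degrees $\beta'$ which contribute lie in $C$, satisfy $Z_{r_0}(\beta')\in V_{r_0}$, and have smaller $Re\,Z_0$ than $\beta$. By induction the two jumps are equal. Thus the difference is locally constant on $[0,t]$, which proves (\ref{local}).

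By (\ref{local}), the data $\sigma_1$ and $\sigma(g,Z_1)$ have the same factor on the ray $\R_{>0}$. Each factor of $\sigma(g,Z_0)$ is trivial or is a factor of $\sigma_0$. It remains to apply Proposition \ref{cone} and Lemma \ref{merging} to the pair $(Z_0,Z_1)$. $\blacksquare$

\section{Open and closed property}\label{open closed}

\subsection{Superadditive bounds}

\begin{thm}\label{main}
Let $U\subset Hom(\Gamma,\C)$ be open, and let $w$ be superadditive over $U$. In both cases (V) and (L) the following holds.

a) The $w$-bounded stability data form an open and closed subset of $Stab_U(\g)$.

b) For every piecewise linear path $Z_t$, $t\in[0,1]$, in $U$ and every $c>0$ there is a constant $K$, independent of $w$, with the following property. If $\sigma_t$ is a continuous lift of the path with support constant $c$ and $s_{\sigma_0}\le w$, then
$$s_{\sigma_1}(\gamma)\le w(\gamma)+\kappa(K|\gamma|)\quad\text{for all }\gamma.$$
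\end{thm}

{\it Proof.} Consider a segment in $U$ and its lift as in Proposition \ref{segment}. Suppose that $s_{\sigma_0}(\gamma)\le w(\gamma)+\kappa(K_0|\gamma|)$ for all $\gamma$. Since $\kappa$ is a gauge, 1) and 2) give
$$s_{\sigma_1}(\gamma)\le\sum w(\gamma_i)+\sum\kappa(K_0|\gamma_i|)+\kappa(K|\gamma|)\le w(\gamma)+\kappa\big((K_0+1)K|\gamma|\big).$$
Dividing a piecewise linear path into finitely many short segments we get b).

Every point of $Stab_U(\g)$ has a neighborhood with a common support constant, which projects homeomorphically onto a small ball in $U$. Apply the above inequality to the radii of this ball, in both directions. We see that either all points of the neighborhood are $w$-bounded or none of them is. This proves a). $\blacksquare$

\subsection{Quadratic forms}

Let $Q$ be a quadratic form on $\Gamma_\R$. Denote by $U_Q$ the open set of those $Z$ for which $Q$ is negative definite on $Ker\,Z$. Given a gauge $\omega$, put $w_{Q,\omega}(\gamma)=\omega(\sqrt{Q(\gamma)})$ if $Q(\gamma)\ge0$, and $w_{Q,\omega}(\gamma)=-\infty$ otherwise.

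\begin{cor}\label{quadratic}
The function $w_{Q,\omega}$ is superadditive over $U_Q$. Hence the $w_{Q,\omega}$-bounded stability data form an open and closed subset of $Stab_{U_Q}(\g)$.
\end{cor}

{\it Proof.} Let $Q(\alpha),Q(\beta)\ge0$ and $Z(\alpha)=tZ(\beta)$, where $t>0$ and $Z\in U_Q$. Then $Q(\alpha-t\beta)\le0$. For the associated bilinear form this gives
$$2tQ(\alpha,\beta)\ge Q(\alpha)+t^2Q(\beta)\ge2t\sqrt{Q(\alpha)Q(\beta)}.$$
Therefore $Q(\alpha+\beta)\ge(\sqrt{Q(\alpha)}+\sqrt{Q(\beta)})^2$. It remains to use that $\omega$ is a gauge. $\blacksquare$

\subsection{Analytic stability data and singular directions}

In this subsection we are in the case (V). In [KoSo2] an element $g\in G_C$ is called analytic if the series $g(x^\mu)/x^\mu$ have exponentially bounded coefficients. Stability data are called analytic if, for some open cyclic cover of $\C^\ast$ by sectors, they have a representative which consists of analytic elements. The next statement identifies the theorem of [KoSo2] with the case $w=0$ of Theorem \ref{main} a).

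\begin{prp}\label{analytic}
Stability data on $Vect_\Gamma$ are analytic iff they are $0$-bounded.
\end{prp}

{\it Proof.} Let $g\in G_C$, and let $L$ be a real linear form which is positive on $C-\{0\}$. A series with exponents in $C-\{0\}$ has exponentially bounded coefficients iff it converges absolutely at $x^\gamma=e^{-RL(\gamma)}$ for large $R$. In this case the sum of the absolute values tends to $0$ as $R\to\infty$. Taking logarithms and exponentials, we see that $g$ is analytic iff the $b_g(\gamma)$ are exponentially bounded. This means that $\sigma(g,L)$ is $0$-bounded, because $g$ is its only factor. Now apply Proposition \ref{cone} to the pairs $(L,Z)$ and $(Z,L)$, for an adapted $Z$. It shows that $g$ is analytic iff $\sigma(g,Z)$ is $0$-bounded.

If $\sigma$ is $0$-bounded, it follows that the elements $A_V$ of the four semiclosed quadrants are analytic. They represent $\sigma$ for a cover by four open half-planes, so $\sigma$ is analytic.

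Conversely, let $\sigma$ be analytic. Nearby stability data have the same representative ([KoSo2], Proposition 3.5.1). Choose among them $\sigma'$ such that $Z'(\Gamma)\subset\Q+i\Q$. By [KoSo2], Proposition 3.4.2, the elements of $\sigma'$ attached to the four open quadrants and to their boundary rays are analytic. Hence $\sigma'$ is $0$-bounded, and so is $\sigma$ by Theorem \ref{main}. $\blacksquare$

\medskip
The open and closed property also has a version which is local in the phase. Call a direction $\theta\in S^1$ {\it regular} for $\sigma$ if there are an open sector $V$ around it and a constant $K$ such that $s_\sigma(\gamma)\le K|\gamma|$ whenever $Z(\gamma)\in V$. The other directions form a closed set $Sing(\sigma)$. By compactness it is empty iff $\sigma$ is analytic.

\begin{prp}
In the situation of Proposition \ref{segment}, each of the sets $Sing(\sigma_0)$, $Sing(\sigma_1)$ lies in the closed $\eta$-neighborhood of the other. Thus $Sing(\sigma)$ is a locally Lipschitz function of $\sigma$ in the Hausdorff metric.
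\end{prp}

{\it Proof.} Suppose that the arc $[\theta-\eta,\theta+\eta]$ does not meet $Sing(\sigma_0)$. By compactness a single constant serves for $\sigma_0$ on a slightly larger arc. Then 1) and 3) show that $\theta$ is regular for $\sigma_1$. For the other inclusion reverse the path. $\blacksquare$

\section{The type of growth}\label{type section}

\subsection{Type and indicator}

In this section we are in either of the cases (V) and (L), and $\omega$ is an arbitrary gauge. In all inequalities for $s_\sigma(\gamma)$ we consider only those $\gamma$ for which $s_\sigma(\gamma)>-\infty$. Let $\Sigma_\sigma$ be the closure of the set of the corresponding unit vectors $\gamma/|\gamma|$.

Let $f$ be a positive continuous function on $\Sigma_\sigma$, extended by homogeneity of degree $1$. Denote by $\tau(\sigma,f)\in[0,\infty]$ the infimum of those $t>0$ for which there is $K$ such that
$$s_\sigma(\gamma)\le\omega(tf(\gamma))+\kappa(K|\gamma|)\quad\text{for all }\gamma.$$

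\begin{defn}
The type of $\sigma$ is $\tau_\omega(\sigma)=\tau(\sigma,|Z|)$. The indicator $I_\sigma(x)$, $x\in\Sigma_\sigma$, is the infimum of those $t>0$ for which there is $K$ such that $s_\sigma(\gamma)\le\omega(t|\gamma|)+\kappa(K|\gamma|)$ for all $\gamma$ in a conic neighborhood of $x$.
\end{defn}

For example, let $\omega(r)=r^\rho$ with $\rho>1$, and let $\g$ be as in Example \ref{examples} b). Then
$$\tau_\omega(\sigma)^\rho=\limsup_{|\gamma|\to\infty}\frac{\log^+\|a(\gamma)\|}{|Z(\gamma)|^\rho},$$
where $\gamma$ runs over the support (the right side is $0$ if the support is finite).

The indicator is upper semicontinuous, and
\begin{equation}\label{max}
\tau(\sigma,f)=\max_{x\in\Sigma_\sigma}\frac{I_\sigma(x)}{f(x)},
\end{equation}
where the maximum over the empty set is $0$. Indeed, the inequality $\ge$ follows from the continuity of $f$. If $t$ exceeds the maximum, then the required bound holds near each point of $\Sigma_\sigma$, and finitely many such neighborhoods cover $\Sigma_\sigma$.

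\subsection{Continuity and plurisubharmonicity}

\begin{thm}\label{type}
On each connected component of $Stab(\g)$ either $\tau_\omega\equiv0$, or $\tau_\omega\equiv\infty$, or $\log\tau_\omega$ is finite, locally Lipschitz and plurisubharmonic. In the last case, as $\sigma'\to\sigma$,
$$\log\tau_\omega(\sigma')=\max_{x\in\Sigma_\sigma}\log\frac{I_\sigma(x)}{|Z'(x)|}+O(\|Z'-Z\|^2).$$
If $\omega(r)=r^\rho$ with $\rho>1$, the remainder is zero in a neighborhood of $\sigma$.
\end{thm}

Notice that the main term is what one would get by changing the central charge and ignoring all the walls.

\medskip
{\it Proof.} We work in an open set with a common support constant $c$, which projects homeomorphically onto a ball. Let $0<\delta\le c/4$, and let $\sigma,\sigma'$ be two of its points with $\|Z'-Z\|<\delta$. Put
$$f_{Z',\delta}(x)=\big(|Z'(x)|^2-\delta^2|x|^2\big)^{1/2}.$$
On $\Sigma_\sigma\cup\Sigma_{\sigma'}$ we have $|Z'|\ge c/2$, and therefore
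\begin{equation}\label{compare}
(1-4\delta^2/c^2)^{1/2}|Z'|\le f_{Z',\delta}\le|Z'|.
\end{equation}
If $\|Y-Z'\|<\delta$, then the quadratic forms $t^2f_{Z',\delta}^2$, $t>0$, are negative definite on $Ker\,Y$. This applies to all $Y$ in the segment $[Z,Z']$. So Corollary \ref{quadratic} gives the exact equality
\begin{equation}\label{exact}
\tau(\sigma',f_{Z',\delta})=\tau(\sigma,f_{Z',\delta}).
\end{equation}

By (\ref{compare}) and (\ref{exact}), each of the numbers $\tau_\omega(\sigma')$, $\tau(\sigma,|Z'|)$ is at least $(1-4\delta^2/c^2)^{1/2}$ times the other. Furthermore, $|Z'|/|Z|$ lies between $1-\delta/c$ and $1+\delta/c$ on $\Sigma_\sigma$. Letting $\delta$ decrease to $\|Z'-Z\|$ we obtain the three alternatives and the Lipschitz property. By (\ref{max}) we also obtain the asymptotic formula.

Suppose that we are in the third case. Fix $\delta$ and put $u_\delta(\sigma')=\log\tau(\sigma',f_{Z',\delta})$. By (\ref{exact}) and (\ref{max}), near any point $\sigma$ we have
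$$u_\delta(\sigma')=\max_{x\in\Sigma_\sigma}\Big(\log I_\sigma(x)-\frac12\log(|Z'(x)|^2-\delta^2)\Big).$$
The function
$$-\frac12\log(|z|^2-\delta^2)=-\log|z|+\sum_{m\ge1}\frac{|\delta/z|^{2m}}{2m}$$
is subharmonic for $|z|>\delta$. Hence $u_\delta$ is locally the maximum of an equicontinuous family of plurisubharmonic functions of $Z'$, so it is plurisubharmonic. By (\ref{compare}) it converges uniformly to $\log\tau_\omega$ as $\delta\to0$. Thus $\log\tau_\omega$ is plurisubharmonic.

Finally, let $\omega(r)=r^\rho$. Take $\delta$ so small that $\cos(2\arcsin(2\delta/c))\ge1/\rho$. For $t>0$ put $w(\gamma)=|tZ'(\gamma)|^\rho$ if $|Z'(\gamma)|\ge c|\gamma|/2$, and $w(\gamma)=-\infty$ otherwise. We claim that $w$ is superadditive over the ball $\|Y-Z'\|<\delta$.

Let $\alpha,\beta$ be $Y$-aligned, with $w(\alpha),w(\beta)$ finite. Then $w(\alpha+\beta)$ is finite, by Corollary \ref{quadratic} for the form $|Z'(x)|^2-c^2|x|^2/4$. The angle $\theta$ between $Z'(\alpha)$ and $Z'(\beta)$ satisfies $\cos\theta\ge1/\rho$. For $0\le r\le1$ we get
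$$|1+re^{i\theta}|^\rho\ge(1+r/\rho)^\rho\ge1+r\ge1+r^\rho,$$
which proves the claim. Theorem \ref{main} now gives $\tau_\omega(\sigma')=\tau(\sigma,|Z'|)$. $\blacksquare$

\section{Converse statements}\label{converse section}

In this section $\g=Vect_\Gamma$ and $rk\,\Gamma\ge2$.

\subsection{Necessity of superadditivity}

\begin{thm}\label{converse}
Let $U\subset Hom(\Gamma,\C)$ be open, and let $w:\Gamma-\{0\}\to[-\infty,\infty)$ be any function. Consider the case (V).

a) The function $w$ is superadditive over $U$ iff the conclusion of Theorem \ref{main} b) holds for all the bounds $Mw$, $M>0$, with $K$ independent of $M$.

b) Suppose that $w(k\gamma)=k^\rho w(\gamma)$ for all integers $k\ge1$, where $\rho>1$. Then $w$ is superadditive over $U$ iff the $w$-bounded stability data form an open and closed subset of $Stab_U(\g)$.
\end{thm}

{\it Proof.} In one direction both statements follow from Theorem \ref{main}. Suppose now that $\alpha,\beta$ are independent and $Z$-aligned, $Z\in U$, and $w(\alpha)+w(\beta)>w(\alpha+\beta)$. Choose $\xi$ with $\xi(\alpha)=iZ(\alpha)$ and $\xi(\beta)=0$. For small $t_0>0$ the segment $Z+t\xi$, $|t|\le t_0$, lies in $U$. Its points are adapted to the cone spanned by $\alpha$ and $\beta$.

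Choose unit vectors $v_1,v_2\in Hom(\Gamma,\C)$ such that $v=\langle v_1,\beta\rangle v_2-\langle v_2,\alpha\rangle v_1\ne0$. Let $g=g_1g_2$, where
$$u_{g_1}=v_1\sum_{k\ge1}p_kx^{k\alpha},\qquad u_{g_2}=v_2\sum_{k\ge1}q_kx^{k\beta}.$$
The path $\sigma(g,Z+t\xi)$ has a support constant which is independent of $g$. At $t=t_0$ its factors are $g_1$ and $g_2$. By Proposition \ref{tree formula}, the coefficient $b'(k\alpha+k\beta)$ at $t=-t_0$ is a polynomial in $p_j,q_j$, $j\le k$. It has degree at most one in each of $p_k,q_k$, and the only term containing both is $kp_kq_kv$.

For a) take $p_1=e^{Mw(\alpha)}$, $q_1=e^{Mw(\beta)}$, and let the other coefficients be zero. Then
$$s'(\alpha+\beta)-Mw(\alpha+\beta)=M\big(w(\alpha)+w(\beta)-w(\alpha+\beta)\big)+\log\|v\|,$$
which is not bounded above independently of $M$.

For b) choose inductively $p_k\in\{0,e^{w(k\alpha)}\}$ and $q_k\in\{0,e^{w(k\beta)}\}$. The alternating sum of the four possible values of $b'(k\alpha+k\beta)$ is $ke^{w(k\alpha)+w(k\beta)}v$. So one of the choices gives
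$$s'(k\alpha+k\beta)\ge k^\rho\big(w(\alpha)+w(\beta)\big)+\log(\|v\|/4).$$
The stability data are $w$-bounded at $t=t_0$. Since $\rho>1$, they are not $w$-bounded at $t=-t_0$. $\blacksquare$

\subsection{Classification of growth classes}

Let $\psi:[1,\infty)\to[1,\infty)$ be non-decreasing. Denote by $Stab_b^\psi$ the set of stability data for which there is $K\ge1$ such that $\log\|b(\gamma)\|\le K\psi(K|\gamma|)$ for all $\gamma$. Define $Stab_a^\psi$ in the same way, using $a(\gamma)$.

\begin{thm}\label{classes}
a) The set $Stab_b^\psi$ is open and closed in $Stab(Vect_\Gamma)$ iff there is $K\ge1$ such that
\begin{equation}\label{star}
k\psi(m)\le K\psi(Kkm)\quad\text{for all integers }k,m\ge1.
\end{equation}

b) The set $Stab_a^\psi$ is open and closed iff there is $K\ge1$ such that (\ref{star}) holds and
\begin{equation}\label{starstar}
m\log m\le K\psi(Km)\quad\text{for all integers }m\ge1.
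\end{equation}
\end{thm}

{\it Proof.} Assume (\ref{star}), and consider the gauge
$$\omega(r)=r\max\{\psi(m)/m\,|\ m\in\Z,\ 1\le m\le r+1\}\ge r.$$
For $r\ge1$ we have $\psi(r)/2\le\omega(r)\le K\psi(3Kr)$. For the first inequality take $m=\lceil r\rceil$. For the second apply (\ref{star}) with $k=\lceil r/m\rceil$, so that $km\le3r$. Since $k\omega(r)\le\omega(kr)$, our classes are defined by the condition that $s_\sigma(\gamma)\le\omega(K'|\gamma|)$ for some $K'$. On the support, $|Z(\gamma)|$ is comparable with $|\gamma|$. Hence $Stab_b^\psi$ is the set $\{\tau_\omega<\infty\}$ in the case (V). If (\ref{starstar}) holds too, then $Stab_a^\psi$ is the set $\{\tau_\omega<\infty\}$ in the case (L), with $\kappa$ from Example \ref{examples} b). These sets are open and closed by Theorem \ref{type}.

For the converse, let $\alpha,\beta$ be two vectors of a basis of $\Gamma$, with the coordinates $x_1=x^\alpha$, $x_2=x^\beta$. All automorphisms below fix the remaining coordinates. Put
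$$D=x_1\partial_{x_1}+x_2\partial_{x_2},\qquad W=x_2^2\partial_{x_2},\qquad F(x_1)=\sum_{m\ge1}e^{\psi(m)}x_1^m .$$
Consider a path of central charges with $Z_t(\alpha)=1+it$, $Z_t(\beta)=1$, $t\in[-1,1]$.

Let $h$ be an automorphism of the form $h(x_j)=x_jE(x_1)$, $j=1,2$, where $E=1+\sum E_Nx_1^N$. The derivation $hWh^{-1}$ kills $x_1$ and sends $x_2E$ to $x_2^2E^2$, so it equals $EW$. Therefore
$$g:=\exp(W)\,h^{-1}=h^{-1}\exp(EW).$$
For $t<0$ the $Z_t$-factors of $g$ are $\exp(W)$ and $h^{-1}$. The first one is $x_2\mapsto x_2/(1-x_2)$, and its elements $a(\gamma)$, $b(\gamma)$ are bounded. For $t>0$ we factorize the second expression modulo the degrees containing $\beta$ at least twice. This gives
$$\|a(N\alpha+\beta)\|=\|b(N\alpha+\beta)\|=\|W\|\,|E_N|.$$

For a) take $h^{-1}(x_j)=x_je^{-F(x_1)}$. Then $\sigma(g,Z_t)\in Stab_b^\psi$ for $t<0$. We have $E=\exp F(x_1E)$. For $N=km$ the Lagrange inversion formula gives
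$$E_N=\frac1{N+1}\,[z^N]e^{(N+1)F(z)}\ge\frac{(N+1)^{k-1}}{k!}\,e^{k\psi(m)}\ge e^{k\psi(m)},$$
where $[z^N]$ denotes the coefficient of $z^N$. For b) take $h=\exp(FD)$. Then $\sigma(g,Z_t)\in Stab_a^\psi$ for $t<0$. All terms of the exponential series are positive, so
$$E_{km}\ge\frac{e^{k\psi(m)}}{k!}\prod_{j=0}^{k-1}(1+jm)\ge e^{k\psi(m)}.$$
If the class is open and closed, then it contains $\sigma(g,Z_1)$. In both cases (\ref{star}) follows.

It remains to derive (\ref{starstar}). Let $X=x_1D$ and $g=\exp(X)\exp(W)$. For $t>0$ the data $\sigma(g,Z_t)$ have only two non-zero elements $a(\gamma)$, so they lie in $Stab_a^\psi$. At $t=0$ the $a(\gamma)$ are the components of $\log g$. The part of $\log g$ which is linear in $W$ is
$$\frac{ad\,X}{1-e^{-ad\,X}}\,W,\qquad\text{and}\qquad(ad\,X)^mW=m!\,x_1^mW.$$
Hence $a(m\alpha+\beta)=B_mx_1^mW$ for even $m\ge2$, where $B_m$ is the Bernoulli number. Since $|B_m|\ge2\,m!/(2\pi)^m$, the condition $\sigma(g,Z_0)\in Stab_a^\psi$ implies (\ref{starstar}). $\blacksquare$

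\section{Final remarks}\label{final}

i) The error terms in Theorem \ref{main} have the right order for $Vect_\Gamma$. In the first example of the last proof take $F=x_1$. Then the $b(\gamma)$ are bounded on one side of the wall, while on the other side $E_N=(N+1)^{N-1}/N!=e^{N+o(N)}$. So the term $K|\gamma|$ is needed in the case (V). The same example shows that the exponential rate $\limsup\log^+\|b(\gamma)\|/|Z(\gamma)|$ is discontinuous, unlike the rates of order $\rho>1$. The Bernoulli numbers show that a term of order $|\gamma|\log|\gamma|$ is needed in the case (L). In particular the exponential bound on $a(\gamma)$, discussed in [KoSo2], Section 3.8, is not an open and closed condition.

ii) By Example \ref{examples} c), on the quantum torus with $|q|=1$ the exponential bound on $a(\gamma)$ is open and closed. For arbitrary $q\in\C^\ast$ the same is true of the bound $\log\|a(\gamma)\|\le O(|\gamma|^2)$.

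iii) Let the ground field carry a non-archimedean norm which is trivial on $\Q$. Then Proposition \ref{tree formula} gives the estimate of Proposition \ref{cone} in the case (V) with no error term. Hence the inequality $s_\sigma\le w$ itself is preserved.

iv) Rescaling the central charge by $z\in\C^\ast$ divides the type by $|z|$. So on a component where the type is finite and non-zero, $dd^c\log\tau_\omega$ is a $\C^\ast$-invariant closed positive current, determined by the growth of the Donaldson-Thomas invariants. For a compact Calabi-Yau $3$-fold and $\omega(r)=r^2$ it would be interesting to compare it with the Weil-Petersson form.

v) For a single function $w$ which is not homogeneous, we do not have a necessary and sufficient condition for the open and closed property alone. Theorem \ref{converse} a) characterizes only its uniform version.

\vspace{3mm}

{\bf References}

\vspace{2mm}

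[Ba] A. Bayer, A short proof of the deformation property of Bridgeland stability conditions, arXiv:1606.02169.

\vspace{2mm}

[BaMaSt] A. Bayer, E. Macr\`i, P. Stellari, The space of stability conditions on abelian threefolds, and on some Calabi-Yau threefolds, arXiv:1410.1585.

\vspace{2mm}

[BarbSt] A. Barbieri, J. Stoppa, Frobenius type and CV-structures for Donaldson-Thomas theory and a convergence property, arXiv:1512.01176.

\vspace{2mm}

[CoKr] A. Connes, D. Kreimer, Renormalization in quantum field theory and the Riemann-Hilbert problem I, arXiv:hep-th/9912092.

\vspace{2mm}

[De] F. Denef, Supergravity flows and D-brane stability, arXiv:hep-th/0005049.

\vspace{2mm}

[GaMoNe] D. Gaiotto, G. Moore, A. Neitzke, Four-dimensional wall-crossing via three-dimensional field theory, arXiv:0807.4723.

\vspace{2mm}

[Jo] D. Joyce, Configurations in abelian categories. IV. Invariants and changing stability conditions, arXiv:math/0410268.

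\vspace{2mm}

[JoSo] D. Joyce, Y. Song, A theory of generalized Donaldson-Thomas invariants, arXiv:0810.5645.

\vspace{2mm}

[KoSo1] M. Kontsevich, Y. Soibelman, Stability structures, motivic Donaldson-Thomas invariants and cluster transformations, arXiv:0811.2435.

\vspace{2mm}

[KoSo2] M. Kontsevich, Y. Soibelman, Analyticity and resurgence in wall-crossing formulas, arXiv:2005.10651.

\vspace{2mm}

[Moz] S. Mozgovoy, Operadic approach to wall-crossing, arXiv:2101.07636.

\vspace{2mm}

[Re] M. Reineke, The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli, Invent. Math. 152 (2003), 349-368.

\end{document}
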